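\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand\labelenumi{\textnormal{(\alph{enumi})}}

\newcommand\T{\mathbf{T}}
\newcommand\Z{\mathbf{Z}}
\newcommand\R{\mathbf{R}}
\newcommand\Q{\mathbf{Q}}
\newcommand\A{\mathcal{A}}
\newcommand\hA{\widehat{\mathcal{A}}}
\newcommand\hG{\widehat{G}}
\newcommand\HH{\mathcal{H}}
\newcommand\sS{\mathscr{S}}
\newcommand\sR{\mathscr{R}}
\newcommand\sC{\mathscr{C}}
\newcommand\sQ{\mathscr{Q}}
\newcommand\sG{\mathscr{G}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
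\DeclareMathOperator\Tw{Tw}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\id{id}

\begin{document}

\title[Dixmier--Douady Classes and Abelian Isotropy]{The Dixmier--Douady
Classes of Groupoid $C^*$-Algebras with Abelian Isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit integer \v Cech cocycle for the Dixmier--Douady class
of every continuous-trace $C^*$-algebra of a second-countable groupoid with
abelian isotropy. When the isotropy is a constant group $G$ and the orbit
space is $X$, we show that the classes which occur are exactly the primitive
classes in $H^3(\hG\times X,\Z)$, and we classify the groupoids with a given
class up to equivalence. No local sections are required, and $G$ and $X$ are
arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

A continuous-trace $C^*$-algebra with a given spectrum is determined up to
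Morita equivalence by its Dixmier--Douady class, an element of the third
integral cohomology group of the spectrum \cite{DD63,RW98}. For groupoids
with abelian isotropy, Muhly, Renault and Williams \cite{MRW96} found
necessary and sufficient conditions for the groupoid $C^*$-algebra to have
continuous trace. In this article we compute the Dixmier--Douady class under
exactly those conditions. For constant isotropy we also determine which
classes arise, and how much of the groupoid the class remembers.

The closest earlier work is that of Ionescu, Kumjian, Sims and Williams
\cite{IKSW19}. They associate a groupoid $\Sigma_c$ to a \v Cech $2$-cocycle
$c$ on a space $X$ with values in a locally compact abelian group $G$, and
prove that the class of $C^*(\Sigma_c)$ is
\[
 m_*[c]:=\bigl[(\tau,x)\mapsto\overline{\tau(c_{ijk}(x))}\,\bigr]
 \in H^3(\hG\times X,\Z)
\]
\cite[Theorem~3.4]{IKSW19}. They extend this to central extensions by $G$ of
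the equivalence relation of a local homeomorphism, provided that the extension
has local sections and that $X$ is locally $G$-trivial
\cite[Theorem~6.3]{IKSW19}. With Renault, they later realized the
$C^*$-algebra of any extension by an abelian group bundle as the algebra of a
$\T$-groupoid \cite{IKRSW21a,IKRSW21b}, building on \cite{MRW96}. The classes
of $\T$-groupoids over proper principal groupoids are studied in
\cite{MW92,MW95}. Together with the Morita invariance of the Brauer group
\cite{KMRW98}, these results describe the class abstractly in general. To our
knowledge, they provide neither a general formula in terms of the original
groupoid nor a description of the classes that occur.

We prove two main theorems. The first, Theorem~\ref{thm-formula}, applies to
every groupoid $\Sigma$ with abelian isotropy for which $C^*(\Sigma)$ has
continuous trace. The isotropy groups may vary, and neither the orbit map nor
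the extension need have local sections. We replace sections by small open sets
of arrows $S_{ij}$, indexed by an open cover $\{W_i\}$ of the spectrum. For
each triple of indices, choose one character $\tau\in W_{ijk}$ and one
triangle of arrows $\sigma\in S_{ij}$, $\sigma'\in S_{jk}$,
$\sigma''\in S_{ik}$, and write
$\overline{\tau(\sigma\sigma'\sigma''^{-1})}=\exp(2\pi i\theta_{ijk})$. Then
the Dixmier--Douady class is represented by
\[
 n_{ijkl}=\text{the integer nearest to }
 \theta_{jkl}-\theta_{ikl}+\theta_{ijl}-\theta_{ijk}.
\]
Sections \ref{sec-isotropy}--\ref{sec-dd} are devoted to this theorem, which
also contains the two formulas of \cite{IKSW19}.

Our second theorem, Theorem~\ref{thm-uct}, concerns the group $\Tw(X,G)$ of
equivalence classes of such groupoids with orbit space $X$ and constant
isotropy $G$. For all $X$ and $G$ it gives an exact sequence
\[
 0\longrightarrow\Ext(\hG,H^2_X)\longrightarrow\Tw(X,G)
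 \overset{\delta}{\longrightarrow}\Hom(\hG,H^3_X)\longrightarrow0,
\]
in which $\delta$ is the Dixmier--Douady class. The right-hand group consists
of the \emph{primitive} classes in $H^3(\hG\times X,\Z)$: those whose
pull-back along the addition of $\hG$ is the sum of their pull-backs along the
two projections. The left-hand group consists of symmetric cocycles in
$H^2(\hG^2\times X,\Z)$ modulo coboundaries. For compact $X$ it depends only
on $H^2(X,\Z)$ and the group of components of $\hG$. It follows that $\delta$
is a complete invariant over every $X$ precisely when $G$ is the product of a
vector group, a countable power of $\T$, and a torsion-free discrete group.
The proofs are in Sections \ref{sec-constant}--\ref{sec-range}.

Section~\ref{sec-examples} shows that these statements are sharp in two
respects. The classes $m_*[c]$ account for all Dixmier--Douady classes over
every $X$ if and only if $G$ is a Lie group, and they can fail to do so even
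for extensions of \'etale equivalence relations. Also, although the class is
primitive for every isotropy bundle, primitivity does not characterize the
range when the bundle is not constant. We do not determine the range for
general bundles.

Several of our tools are borrowed. The obstruction theory in
Section~\ref{sec-dd} is that of gerbes \cite{Bry93}, and the averaging used
there is the usual one for proper groupoids. Relating extensions to primitive
classes through a canonical resolution goes back to Breen \cite{Bre69}; we
collect what we need in Appendix~\ref{sec-app}. Pontryagin duality for gerbes
and group stacks appears in \cite{Dae09,BSST}, and there is a related duality
formula for condensed cohomology in \cite[\S3]{Cla26}. To realize primitive
classes by \emph{locally compact} groupoids, we use Wilson's theorem on open
maps of the Menger curve \cite{Wil72}.

\section{Abelian Isotropy}\label{sec-isotropy}

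All spaces, topological groups and groupoids are second countable, locally
compact and Hausdorff. Fibre products over $X$ are denoted by $*$. We put
$e(t)=\exp(2\pi it)$ and $\|e(t)\|=\operatorname{dist}(t,\Z)$. We write $\sS$
and $\sR$ for the sheaves of germs of continuous functions with values in $\T$
and $\R$. Cohomology is sheaf cohomology, with integer coefficients unless
others are shown. For $k\ge1$ we identify $H^k(Z,\sS)$ with $H^{k+1}(Z)$ by
means of $e$.

\begin{definition}
Let $p:\A\to X$ be a bundle of abelian groups with $p$ open. An
\emph{$\A$-twist over $X$} is a groupoid $\Sigma$ with unit space $Y$, together
with a continuous open surjection $q:Y\to X$ and an identification of the
isotropy bundle of $\Sigma$ with $q^*\A$, such that $(r,s)$ is an open map of
$\Sigma$ onto $R(q)=Y*Y$, and $a\sigma=\sigma a$ whenever $a\in\A$ and
$\sigma\in\Sigma$ lie over the same point of $X$. If $\A=X\times G$, we call
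$\Sigma$ a \emph{$G$-twist}.
\end{definition}

\begin{example}
Let $c$ be a normalized $G$-valued \v Cech $2$-cocycle on a locally finite
cover $\{U_i\}$ of $X$. The groupoid $\Sigma_c$ of \cite{IKSW19} is the
$G$-twist with $Y=\coprod U_i$, arrows $(g,(i,x,j))$ for $g\in G$ and
$x\in U_{ij}$, and product
\[
 (g,(i,x,j))(h,(j,x,k))=(g+h+c_{ijk}(x),(i,x,k)).
\]
\end{example}

Every twist has a Haar system. Indeed, $\A$ has a Haar system $\{\beta^x\}$
\cite[Lemma~1.3]{Ren91}, and the fibres of the open map $q$ carry a continuous
family of fully supported measures $\{\mu^x\}$ \cite[Proposition~3.9]{Bla96}.
For $x=q(y)$, put
\[
 \lambda^y(f)=\int_{\Sigma^y/\A}\int f(a\sigma)\,d\beta^x(a)\,d\mu^x(s(\sigma)).
\]
Every Haar system on $\Sigma$ has this form \cite[Lemma~2.6]{IKRSW21a}.

\begin{lemma}\label{lem-twist}
Let $\Sigma$ be a groupoid with a Haar system and abelian isotropy. Then
$C^*(\Sigma)$ has continuous trace if and only if $\Sigma$ is an $\A$-twist
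for some bundle $\A$.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.1]{MRW96}, $C^*(\Sigma)$ has continuous trace if and only
if the isotropy bundle $\mathcal I$ has a Haar system and
$R=\Sigma/\mathcal I$ acts properly on $Y$. Twists satisfy both conditions.
Conversely, if they hold, then $X=R\backslash Y$ is locally compact Hausdorff,
$R\cong R(q)$, and the maps $Y\to X$, $\Sigma\to R$ and $\mathcal I\to Y$ are
open. Since $\mathcal I$ is abelian, conjugation defines an action of $R$ on
$\mathcal I$ by group isomorphisms. This action is free and proper, so
$\A=R\backslash\mathcal I$ is a group bundle over $X$ with
$\mathcal I\cong q^*\A$.
\end{proof}

Fix an $\A$-twist $\Sigma$. The dual bundle $\hA$, whose projection we also
call $p$, is locally compact, and the pairing $\hA*\A\to\T$ is continuous
\cite[\S3]{MRW96}. For $\tau\in\hA$ and $q(y)=p(\tau)=x$, let $\Ind(y,\tau)$
be the induced representation, as in \cite[Remark~2.5]{IKSW19}. For a groupoid
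with Hausdorff orbit space whose isotropy has a Haar system, induction
identifies the spectrum with the orbit space of the spectrum of the isotropy
algebra \cite{Goe12}. Thus $\tau\mapsto[\Ind(y,\tau)]$ is a homeomorphism of
$\hA$ onto the spectrum of $C^*(\Sigma)$. We write
$\delta(\Sigma)\in H^3(\hA)$ for the Dixmier--Douady class.

The representation $\Ind(y,\tau)$ acts on the functions $\zeta$ on $\Sigma_y$
such that $\zeta(a\sigma)=\overline{\tau(a)}\zeta(\sigma)$ and $|\zeta|$ is
square integrable for $\mu^x$. A function $f\in C_c(\Sigma)$ acts by
convolution with
\[
 \hat f(\tau,\sigma)=\int f(a\sigma)\tau(a)\,d\beta^x(a),\qquad\text{where}\quad
 k*\zeta(\sigma)=\int k(\rho)\zeta(\rho^{-1}\sigma)\,d\mu^x(s(\rho)).
\]
The Hilbert--Schmidt norm of convolution by $k$ is the norm of $|k|$ in
$L^2(\mu^x\times\mu^x)$.

\begin{lemma}\label{lem-kernel}
Let $k$ be a continuous function on $\hA*\Sigma$ such that
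$k(\tau,a\sigma)=\overline{\tau(a)}k(\tau,\sigma)$ and $|k|$ has compact
support in $\hA*R(q)$. There is an element of $C^*(\Sigma)$ whose image under
each $\Ind(y,\tau)$ is convolution by $k(\tau,\cdot)$.
\end{lemma}

\begin{proof}
Fix $\tau_0$. Choose $b\in C_c(\Sigma)$ with $\int b(a\sigma)\,d\beta(a)=1$
wherever $k(\tau_0,\sigma)\ne0$, and extend $b\,k(\tau_0,\cdot)$ to a function
$f\in C_c(\Sigma)$. Then $\hat f(\tau_0,\cdot)=k(\tau_0,\cdot)$. The $L^2$-norm
of $|\hat f(\tau,\cdot)-k(\tau,\cdot)|$ is continuous in $\tau$, so it is small
near $\tau_0$. Since $C^*(\Sigma)$ is a $C_0(\hA)$-module, a partition of unity
gives elements of $C^*(\Sigma)$ that approximate the required field of
operators uniformly in $\tau$. Take their limit.
\end{proof}

\section{Quasi-Sections}\label{sec-quasi}

A \emph{triangle over $x\in X$} is a triple $(\sigma,\sigma',\sigma'')$ of
arrows over $x$ such that $\sigma\sigma'$ is defined and has the same range
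and source as $\sigma''$. It determines an element
$\sigma\sigma'\sigma''^{-1}$ of $\A_x$. Throughout, $\eps=1/100$.

\begin{definition}
A \emph{quasi-section} for $\Sigma$ consists of an open cover $\{W_i\}$ of
$\hA$, open sets $V_i\subseteq Y$ with $p(W_i)\subseteq q(V_i)$, sets
$S_{ij}\subseteq\Sigma$ given whenever $W_{ij}\ne\emptyset$, and continuous
functions $\nu_{ijk}:W_{ijk}\to\T$, with the following properties.
\begin{itemize}
\item[(Q1)] The map $(r,s)$ restricts to an open map of $S_{ij}$ onto $V_i*V_j$.
\item[(Q2)] If $\tau\in W_{ijk}$ and
$(\sigma,\sigma',\sigma'')\in S_{ij}\times S_{jk}\times S_{ik}$ is a triangle
over $p(\tau)$, then
$\|\nu_{ijk}(\tau)\,\tau(\sigma\sigma'\sigma''^{-1})\|<\eps$.
\end{itemize}
\end{definition}

We do not ask that $\nu$ be a cocycle. A quasi-section restricts to any
refinement of $\{W_i\}$.

\begin{example}\label{ex-c}
For $\Sigma_c$, take $W_i=\hG\times U_i$, $V_i=U_i$,
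$S_{ij}=\{(0,(i,x,j)):x\in U_{ij}\}$ and
$\nu_{ijk}(\tau,x)=\overline{\tau(c_{ijk}(x))}$. In the setting of
\cite[Theorem~6.3]{IKSW19}, one takes for $S_{ij}$ the images of the local
sections chosen there.
\end{example}

Quasi-sections exist because of the following form of uniform continuity.

\begin{lemma}\label{lem-small}
Let $p:Z\to X$ be continuous, let $\Delta$ be the space of pairs consisting of
a point $z\in Z$ and a triangle over $p(z)$, and let $h$ be a continuous map of
$\Delta$ into a metric space. For each $\eps'>0$ there are an open cover
$\{W_i\}$ of $Z$, open sets $V_i\subseteq Y$ with $p(W_i)\subseteq q(V_i)$, and
open sets $S_{ij}\subseteq\Sigma$ satisfying \textup{(Q1)}, such that $h$ maps
each $\Delta\cap(W_{ijk}\times S_{ij}\times S_{jk}\times S_{ik})$ to a set of
diameter less than $\eps'$.
\end{lemma}

\begin{proof}
Give $Z$ and $\Sigma$ metrics whose closed balls are compact, and give products
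the maximum metric. A superscript $+$ denotes the closed $1$-neighbourhood, in
$Y$ or in $\Sigma$ as appropriate. Let $Z_n$ be the closed ball of radius $n$
about a base point, and call the least $n\ge1$ with $z\in Z_n$ the
\emph{level} of $z$. Since $q$ and $(r,s)$ are open surjections, there are
increasing compact sets $Y_n\subseteq Y$ and $\Sigma_n\subseteq\Sigma$ with
$q(Y_n)\supseteq p(Z_n)$ and $(r,s)(\Sigma_n)\supseteq Y_n^+*Y_n^+$.

Choose decreasing $\eta_n\in(0,1/2)$ such that $h$ maps each subset of
$\Delta\cap(Z_{n+1}\times(\Sigma_{n+2}^+)^3)$ of diameter at most $2\eta_n$ to
a set of diameter less than $\eps'$. Since $(r,s)$ is open and $\Sigma_{n+1}$
is compact, there are decreasing $\rho_n\in(0,1)$ with this property: if
$\sigma\in\Sigma_{n+1}$, then every point of $R(q)$ within $2\rho_n$ of
$(r(\sigma),s(\sigma))$ lifts to an arrow at distance less than $\eta_{n+1}$
from $\sigma$.

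We index the cover by the points $i\in Z$. If $i$ has level $n$, choose a point
of $Y_n$ over $p(i)$, and let $V_i$ be the open ball of radius $\rho_n$ about
it in $Y$. Let $W_i$ be the intersection of $p^{-1}(q(V_i))$ with the open ball
of radius $\eta_n$ about $i$. If $W_{ij}\neq\emptyset$, then the levels of $i$
and $j$ differ by at most one; let $n$ be the smaller. The set $V_i*V_j$ is
nonempty, lies in $Y_{n+1}^+*Y_{n+1}^+$, and has diameter at most $2\rho_n$.
Choose $\sigma_{ij}\in\Sigma_{n+1}$ over a point of it. Let $S_{ij}$ be the set
of arrows over $V_i*V_j$ at distance less than $\eta_{n+1}$ from $\sigma_{ij}$.
Then (Q1) holds by the choice of $\rho_n$.

Finally, suppose that $W_{ijk}\ne\emptyset$, and let $m$ be the least of the
three levels. Then $W_{ijk}\times S_{ij}\times S_{jk}\times S_{ik}$ lies in
$Z_{m+1}\times(\Sigma_{m+2}^+)^3$ and has diameter at most $2\eta_m$.
\end{proof}

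We can now state our formula. In view of Lemma~\ref{lem-twist}, it covers all
continuous-trace $C^*$-algebras of groupoids with abelian isotropy.

\begin{thm}\label{thm-formula}
Let $\Sigma$ be an $\A$-twist over $X$.
\begin{enumerate}
\item There is a quasi-section for $\Sigma$ in which each $S_{ij}$ is open and
each $\nu_{ijk}$ is constant.
\item Given any quasi-section with $\nu_{ijk}=e(\theta_{ijk})$ for continuous
real functions $\theta_{ijk}$, let $n_{ijkl}$ be the integer nearest to
$\theta_{jkl}-\theta_{ikl}+\theta_{ijl}-\theta_{ijk}$. Then $n$ is a \v Cech
cocycle of locally constant functions, and $\delta(\Sigma)=[n]$ in
$H^3(\hA,\Z)$.
\item Given any quasi-section in which $\nu$ is a cocycle, we have
$\delta(\Sigma)=[\nu]$.
\end{enumerate}
\end{thm}

Part (c) and Example~\ref{ex-c} recover $\delta(\Sigma_c)=m_*[c]$. For part
(a), apply Lemma~\ref{lem-small} with $Z=\hA$, $\eps'=\eps$ and
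$h=\overline{\tau(\sigma\sigma'\sigma''^{-1})}$, and let $\nu_{ijk}$ be any one
value of $h$ on the corresponding set. We prove (b) and (c) in the next section.

\section{The Dixmier--Douady Class of $C^*(\Sigma)$}\label{sec-dd}

Fix a quasi-section. After a refinement, we may assume that $\{W_i\}$ is a
locally finite cover by precompact sets. Choose compact sets $K_i\subseteq W_i$
whose interiors cover $\hA$, and a partition of unity $\{h_i\}$ with $h_i$
supported in $K_i$. Choose nonnegative $\xi_i\in C_c(W_i*V_i)$ with
\[
 \int\xi_i(\tau,y)^2\,d\mu^{p(\tau)}(y)=1\qquad\text{for }\tau\in K_i.
\]
Let $\Sigma_{ij}$ be the set of arrows with range in $V_i$ and source in $V_j$.

\begin{lemma}\label{lem-straight}
There are a cocycle $\nu'$ on $\{W_i\}$ with values in $\sS$, and continuous
functions $\varphi_{ij}:W_{ij}*\Sigma_{ij}\to\T$, such that
\begin{gather}
 \varphi_{ij}(\tau,a\sigma)=\tau(a)\varphi_{ij}(\tau,\sigma),\label{eq-equiv}\\
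 \varphi_{ij}(\tau,\sigma)\varphi_{jk}(\tau,\sigma')
 =\nu'_{ijk}(\tau)\varphi_{ik}(\tau,\sigma\sigma').\label{eq-mult}
\end{gather}
In the situation of Theorem~\ref{thm-formula}(b), $n$ is a cocycle and
$[\nu']=[n]$. In the situation of Theorem~\ref{thm-formula}(c), $\nu'=\nu$.
\end{lemma}

\begin{proof}
Suppose that $\tau\in W_{ij}$, and that $\sigma,\tilde\sigma\in S_{ij}$ have the
same range and source and lie over $p(\tau)$. Choose $\sigma'\in S_{jj}$ with
range and source $s(\sigma)$. Applying (Q2) to $(\sigma,\sigma',\sigma)$ and
$(\tilde\sigma,\sigma',\sigma)$ gives
\begin{equation}\label{eq-2eps}
 \|\tau(\sigma\tilde\sigma^{-1})\|<2\eps.
\end{equation}

Take $(\tau_0,\sigma_0)\in W_{ij}*S_{ij}$, and choose $f\in C_c(\Sigma)$ with
$\hat f(\tau_0,\sigma_0)>0$. Where $\hat f\neq0$, the function
$\psi=|\hat f|/\hat f$ satisfies \eqref{eq-equiv}, and
$\psi(\tau_0,\sigma_0)=1$. By (Q1), the image of the set
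$\{(\tau,\sigma)\in W_{ij}*S_{ij}:\|\psi(\tau,\sigma)\|<\eps\}$ is open in
$W_{ij}*V_i*V_j$. Over this image we have $\|\psi\|<3\eps$ at every point of
$W_{ij}*S_{ij}$, by \eqref{eq-2eps}. Average these local functions with a
partition of unity on $W_{ij}*V_i*V_j$, and divide by the modulus. We obtain
$\varphi_{ij}$ satisfying \eqref{eq-equiv}, with $\|\varphi_{ij}\|<3\eps$ on
$W_{ij}*S_{ij}$.

We now consider cochains whose $(i_0,\dots,i_m)$ component is a continuous
function on $W_{i_0\dots i_m}*V_{i_0}*\dots*V_{i_m}$. The differential
$\partial$ is the alternating sum obtained by omitting an index together with
its variable. Real cochains have the contraction
\[
 (Jt)_{i_1\dots i_m}(\tau,y_1,\dots,y_m)=\sum_lh_l(\tau)\int
 t_{li_1\dots i_m}(\tau,y,y_1,\dots,y_m)\,\xi_l(\tau,y)^2\,d\mu^{p(\tau)}(y),
\]
which satisfies $\partial J+J\partial=\id$ in positive degrees.

By \eqref{eq-equiv}, the quantity
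\[
 \omega_{ijk}=\varphi_{ij}(\tau,\sigma)\varphi_{jk}(\tau,\sigma')
 \overline{\varphi_{ik}(\tau,\sigma\sigma')}
\]
depends only on $(\tau,r(\sigma),r(\sigma'),s(\sigma'))$. It is continuous in
these variables because $(r,s)$ is open, and $\partial\omega=1$. Evaluating it
on a triangle in $S_{ij}\times S_{jk}\times S_{ik}$ gives
$\|\omega\bar\nu\|<10\eps$. Hence $\omega=\nu\,e(t)$ for a real cochain $t$
with $|t|<10\eps$. Since $e(-\partial t)=\partial\nu$ and
$|\partial t|<40\eps<1/2$, the cochain $\partial t$ depends only on $\tau$.

Replace $\varphi$ by $\varphi\,e(-Jt)$. This replaces $\omega$ by
\[
 \nu':=\nu\,e(t-\partial Jt)=\nu\,e(J\partial t),
\]
which depends only on $\tau$. So $\nu'$ is a \v Cech cocycle and
\eqref{eq-mult} holds. If $\nu$ is a cocycle, then $\partial t=0$ and
$\nu'=\nu$. If $\nu=e(\theta)$, then the image of $[\nu']$ in $H^3(\hA,\Z)$ is
represented by $\partial(\theta+J\partial t)=\partial\theta+\partial t$. This
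is an integer at distance less than $1/2$ from $\partial\theta$, so it is $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-formula}]
It remains to show that $\delta(\Sigma)=[\nu']$. Multiplying the
$\varphi_{ij}$ by functions of $\tau$ changes $\nu'$ by a coboundary. Multiply
$\varphi_{ii}$ by $\overline{\nu'_{iii}}$, so that it becomes multiplicative.
Then order the indices, and multiply $\varphi_{ji}$ by $\overline{\nu'_{iji}}$
for $i<j$. We now have
$\varphi_{ji}(\tau,\sigma^{-1})=\overline{\varphi_{ij}(\tau,\sigma)}$ and
$\nu'_{iji}=1$ for all $i,j$.

By Lemma~\ref{lem-kernel}, the kernels
\[
 \xi_i(\tau,r(\sigma))\,\overline{\varphi_{ij}(\tau,\sigma)}\,\xi_j(\tau,s(\sigma))
\]
define elements $v_{ij}\in C^*(\Sigma)$ with $v_{ij}^*=v_{ji}$. By
\eqref{eq-mult} and the normalization of $\xi_j$,
\[
 v_{ij}(\tau)v_{jk}(\tau)=\overline{\nu'_{ijk}(\tau)}\,v_{ik}(\tau)
 \qquad\text{for }\tau\in K_{ijk}.
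\]
For $\tau\in K_i$, the operator $v_{ii}(\tau)$ is therefore a projection. Its
Hilbert--Schmidt norm is one, so it has rank one. For $\tau\in K_{ij}$, the
operator $v_{ij}(\tau)$ is a partial isometry from $v_{jj}(\tau)$ to
$v_{ii}(\tau)$. These relations characterize $[\nu']$ as the Dixmier--Douady
class \cite[Lemma~5.28]{RW98}, with the sign convention used in
\cite[\S5]{IKSW19}.
\end{proof}

We will also need to view $\delta(\Sigma)$ as an obstruction. Let
$g:Z\to\hA$ be continuous, and regard $Z$ as a space over $X$. A \emph{bundle
of weight $g$} is a principal $\T$-bundle over $Z*Y$ with a continuous action
of $\Sigma$ by bundle maps, covering the action on $Y$, such that $a\in\A$ acts
over $z\in Z$ by the scalar $g(z)(a)$. Isomorphisms of such bundles are
required to commute with $\Sigma$. Weights add under tensor products.

\begin{prop}\label{prop-weight}
Let $g:Z\to\hA$ be continuous.
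\begin{enumerate}
\item Pull-back is an equivalence from principal $\T$-bundles over $Z$ to
bundles of weight zero over $Z*Y$.
\item Let $P_i$ be bundles of weight $g$ over the members of an open cover of
$Z$, and let $u_{ij}:P_j\to P_i$ be isomorphisms over the overlaps. If
$u_{ij}u_{jk}=w_{ijk}u_{ik}$, then $[w]=g^*\delta(\Sigma)$.
\item There is a bundle of weight $g$ if and only if $g^*\delta(\Sigma)=0$.
\item If $p\circ g=p\circ g'$, then
$(g+g')^*\delta(\Sigma)=g^*\delta(\Sigma)+g'^*\delta(\Sigma)$.
\end{enumerate}
\end{prop}

\begin{proof}
On a bundle of weight zero, the action factors through $R(q)$. Given a
compactly supported section $\xi$ of the associated line bundle, the formula
$\int(y,y')\cdot\xi(z,y')\,d\mu(y')$ defines a continuous invariant section.
It is nonzero over a prescribed $z_0$ if $\xi$ is a local unit section cut off
to a small neighbourhood of a point over $z_0$. So the bundle is equivariantly
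trivial locally over $Z$. Invariant continuous functions descend along the open
map $Z*Y\to Z$, and (a) follows.

By (a), two bundles of the same weight are isomorphic locally over $Z$, and
their automorphisms are $\T$-valued functions on $Z$. Passing to a common
refinement therefore shows that the class $[w]$ in (b) is independent of the
$P_i$ and $u_{ij}$. So it suffices to exhibit such data for $g=\id$ with
$w=\nu'$, and to pull them back.

Take $\varphi_{ij}$ normalized as above. Let $P_i$ be the quotient of
$(W_i*\Sigma_{V_i})\times\T$ by the relations
\[
 (\tau,\sigma\rho,z)\sim(\tau,\sigma,\varphi_{ii}(\tau,\rho)z),
 \qquad\rho\in\Sigma_{ii}.
\]
This is the orbit space of a free and proper action of a groupoid with open
range map, so it is locally compact Hausdorff. The circle acts freely on it
with quotient $W_i*Y$, and the action is locally trivial by Gleason's theorem
\cite{Gle50}. Left multiplication by $\Sigma$ has the required weight by
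\eqref{eq-equiv}. For $\rho\in\Sigma_{ij}$, put
$u_{ij}[\tau,\sigma\rho,z]=[\tau,\sigma,\varphi_{ij}(\tau,\rho)z]$. By
\eqref{eq-mult}, this is well defined and $u_{ij}u_{jk}=\nu'_{ijk}u_{ik}$. It
is continuous because multiplication is open. This proves (b).

If $[w]=0$, then after a refinement we can rescale the $u_{ij}$ and glue the
$P_i$. With (b), this gives (c). Part (d) follows from (b) by taking tensor
products.
\end{proof}

\section{Twists with Constant Isotropy}\label{sec-constant}

Let $G$ be a locally compact abelian group, and write $B=\hG$ additively. The
spectrum associated to a $G$-twist is $B\times X$. Given a homomorphism
$\iota:G\to G'$, a \emph{morphism over $\iota$} from a $G$-twist to a
$G'$-twist is a continuous groupoid homomorphism that induces the identity on
$X$ and $\iota$ on isotropy groups. Morphisms over $\id_G$ generate an
equivalence relation on $G$-twists, and $\Tw(X,G)$ denotes the set of classes.
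This is the usual notion of groupoid equivalence, required to respect $X$ and
$G$: a morphism over $\id_G$ yields an equivalence, and the blow-ups of two
groupoids along an equivalence between them are isomorphic.

The product $\Sigma*\Sigma'$ of a $G$-twist and a $G'$-twist is a
$(G\times G')$-twist. If $K\subseteq G$ is a closed subgroup, then $\Sigma/K$
is a $G/K$-twist. Dividing the product of two $G$-twists by the antidiagonal
gives their Baer sum, which makes $\Tw(X,G)$ an abelian group with zero
$X\times G$. The inverse of $\Sigma$ is the same groupoid $\overline\Sigma$
with $G$ embedded by $g\mapsto-g$. Indeed,
$((r(\sigma),s(\sigma)),g)\mapsto[g\sigma,\sigma]$ is a morphism from
$R(q)\times G$ to $\Sigma+\overline\Sigma$, and $R(q)\times G$ also maps to
$X\times G$.

Let $\HH$ be a contravariant functor from spaces to abelian groups. Consider
the complex
\begin{equation}\label{eq-complex}
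 \HH(B)\overset{d}{\longrightarrow}\HH(B^2)\overset{d}{\longrightarrow}
 \HH(B^3)\oplus\HH(B^2).
\end{equation}
Writing pull-backs as substitutions, its differentials are
\begin{align*}
 dw&=w(a)+w(b)-w(a+b),\\
 d\lambda&=\bigl(\lambda(b,c)-\lambda(a+b,c)+\lambda(a,b+c)-\lambda(a,b),\;
 \lambda(a,b)-\lambda(b,a)\bigr).
\end{align*}
We call $w$ \emph{primitive} if $dw=0$, and $\lambda$ a \emph{symmetric
cocycle} if $d\lambda=0$. Let $\Hom(B,\HH)$ be the group of primitive elements,
and let $\Ext(B,\HH)$ be the group of symmetric cocycles modulo $d\HH(B)$. We
apply this to the functors $H^k_X(Z)=H^k(Z\times X,\Z)$.

Proposition~\ref{prop-weight}(d) says that $\delta(\Sigma)\in\Hom(B,H^3_X)$.
Suppose that $\delta(\Sigma)=0$. Then there is a bundle $P$ over $B\times Y$
whose weight is the identity of $B\times X$; we call it \emph{tautological}.
The bundle $P(a)\otimes P(b)\otimes\overline{P(a+b)}$ has weight zero, so it
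descends to $B^2\times X$. Its class $\lambda_P\in H^2_X(B^2)$ is a symmetric
cocycle. The tautological bundles are exactly the tensor products of $P$ with
bundles on $B\times X$, and tensoring by a bundle of class $w$ adds $dw$ to
$\lambda_P$. Hence
\[
 \kappa(\Sigma):=[\lambda_P]\in\Ext(B,H^2_X)
\]
is well defined, and each representative of $\kappa(\Sigma)$ has the form
$\lambda_P$.

A morphism $\Sigma\to\Sigma'$ over $\iota$ pulls bundles of weight $g$ back to
bundles of weight $\hat\iota\circ g$. By Proposition~\ref{prop-weight},
\begin{equation}\label{eq-natural}
 \delta(\Sigma')=\hat\iota^*\delta(\Sigma),\qquad\text{and}\qquad
 \kappa(\Sigma')=\hat\iota^*\kappa(\Sigma)\quad\text{if }\delta(\Sigma)=0.
\end{equation}
In particular, $\delta$ and $\kappa$ depend only on the class of $\Sigma$.
Taking tensor products of bundles shows that both are additive.

\begin{thm}\label{thm-uct}
Let $X$ be a second-countable locally compact Hausdorff space, and let $G$ be a
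second-countable locally compact abelian group. Then
\[
 \delta:\Tw(X,G)\to\Hom(\hG,H^3_X)
\]
is surjective, and $\kappa:\ker\delta\to\Ext(\hG,H^2_X)$ is an isomorphism.
\end{thm}

We treat discrete groups in Section~\ref{sec-discrete}, and complete the proof
in Section~\ref{sec-range}. The next lemma lets us pass to subgroups. A
principal bundle here is a free and proper action with the given orbit space;
it need not be locally trivial.

\begin{lemma}\label{lem-reduce}
Let $G$ be a closed subgroup of $\widetilde G$, and let $\widetilde\Sigma$ be a
$\widetilde G$-twist with unit space $Y$. Let $Q$ be a principal
$\widetilde G/G$-bundle over $Y$ with an action of $\widetilde\Sigma$ in which
$\widetilde G$ acts through the quotient map. Then $\widetilde\Sigma\ltimes Q$
is a $G$-twist, and its projection to $\widetilde\Sigma$ is a morphism over the
inclusion. If $G=0$, then $[\widetilde\Sigma]=0$.
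\end{lemma}

\begin{proof}
The map $Q\to X$ is an open surjection, its fibres are the orbits, and the
isotropy bundle is $Q\times G$. To see that $(r,s)$ is open, suppose that
$(\zeta_n,\xi_n)\to(\sigma\xi,\xi)$ in $Q*Q$. After passing to a subsequence,
the images in $Y*Y$ lift to arrows $\sigma_n\to\sigma$. Then
$\zeta_n=t_n\sigma_n\xi_n$ with $t_n\to0$ in $\widetilde G/G$. Lift the $t_n$
to $g_n\to0$ in $\widetilde G$. The arrows $(g_n\sigma_n,\xi_n)$ lift
$(\zeta_n,\xi_n)$ and converge to $(\sigma,\xi)$.

If $G=0$, then $\widetilde\Sigma\ltimes Q=Q*Q$, and the twist
$(Q*Q)\times\widetilde G$ maps to both $\widetilde\Sigma$ and
$X\times\widetilde G$.
\end{proof}

\section{Discrete Isotropy}\label{sec-discrete}

In this section $G$ is discrete and $C=\hG$ is compact, with identity component
$C_0$. We let $F=H^1(C_0)$, which is the quotient of $G$ by its torsion
subgroup. We write $H^k$ for the functor $Z\mapsto H^k(Z,\Z)$.

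\begin{lemma}\label{lem-discrete}
Every $G$-twist has a blow-up, with respect to a family of open sets of units,
that admits a morphism over $\id_G$ to some $\Sigma_c$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-small} with $Z=X$, $\eps'=1$ and
$h=\sigma\sigma'\sigma''^{-1}$, giving $G$ the discrete metric. Refine the
resulting cover to a locally finite one $\{U_i\}$, and shrink the $V_i$ so that
$q(V_i)=U_i$. Then $h$ takes a single value $c_{ijk}$ on the triangles in
$S_{ij}\times S_{jk}\times S_{ik}$. As in \eqref{eq-2eps}, it follows that
$S_{ij}\to V_i*V_j$ is injective, and hence a homeomorphism. Associativity
shows that $c$ is a cocycle, and translating $S_{ii}$ by $-c_{iii}$ normalizes
it. The required morphism sends $(i,g\sigma,j)$, for $\sigma\in S_{ij}$ over
$x$, to $(g,(i,x,j))$.
\end{proof}

Cohomologous cocycles give equivalent twists. In particular, if $[c]=0$, then
a further blow-up admits a morphism to $X\times G$.

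\begin{lemma}\label{lem-cohom}\leavevmode
\begin{enumerate}
\item $\Hom(C,H^k)=0$ for $k\ge2$, and $\Ext(C,H^k)=0$ for $k=1,2$.
\item The classes of characters form a direct summand $F$ of $H^1(C)$, and $d$
induces a split injection $H^1(C)/F\to H^1(C^2)$.
\item Let $E$ be the group of continuous $f:C\to\R$ such that $e\circ f$ is a
character. Then $d$ maps $E$ isomorphically onto the group of symmetric
cocycles in $H^0(C^2)$, and this group is a direct summand of $H^0(C^2)$.
Moreover, $dH^0(C^2)$ is a direct summand of $H^0(C^3)\oplus H^0(C^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $C$ is an inverse limit of groups $\T^n\times\Phi$ with $\Phi$
finite, and cohomology takes this limit to a direct limit.

(a) By additivity (Lemma~\ref{lem-app}), it suffices to treat $\Phi$ and $\T$.
For $\Phi$ all the groups involved vanish. For $\T$, we have $H^k(\T)=0$ for
$k\ge2$, and the flip acts by $-1$ on $H^2(\T^2)=\Z$. Finally, if
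$\lambda=ma+nb\in H^1(\T^2)$, then the first component of $d\lambda$ is
$-ma+nc$. So there are no nonzero symmetric cocycles in degrees one and two.

(b) Send $f\in H^1(C)$ to the function $f'$, where $f'(a)$ is the class of
$f(a+\cdot)$ on $C_0$. This is an isomorphism of $H^1(C)$ onto the group
$\Map(C,F)$ of locally constant functions, as one checks for $\T^n\times\Phi$.
Characters correspond to constant functions, which form a summand. For
$\phi\in H^1(C^2)$, let $\phi'(a)$ be the class of $\phi(a,\cdot)$ on $C_0$.
Since $(df)'(a)=f'(0)-f'(a)$, the map $\phi\mapsto-\phi'$ is the required left
inverse.

(c) The map $d$ is injective on $E$, because $C$ has no nonzero continuous
homomorphism to $\R$. If $\lambda$ is an integer-valued symmetric cocycle, then
$f(a)=\int_C\lambda(a,b)\,db$ satisfies $df=\lambda$, and so $f\in E$. The
group $H^0(Z)$ is free for compact metrizable $Z$. Hence $dH^0(C^2)$ is free,
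and $dE$ is a summand. For the last assertion, prolong \eqref{eq-complex} by
one term, as in Appendix~\ref{sec-app}. For $\Phi$ and $\HH=H^0$, the prolonged
complex is exact at its third term, because $\Ext^2_\Z(\Phi,\Z)=0$. Passing to
the limit over the finite quotients of $C$, the same holds for $C$. So the
cokernel of $d$ embeds in a finite sum of groups $H^0(C^r)$, and is free.
\end{proof}

\begin{prop}\label{prop-discrete}\leavevmode
\begin{enumerate}
\item For $k=1,2$, the map $H^k(X,G)\to\Hom(C,H^{k+1}_X)$ given by
$[c]\mapsto[\tau(c)]$ is surjective.
\item If $\delta(\Sigma_c)=0$ and $\kappa(\Sigma_c)=0$, then $[c]=0$.
\item Every element of $\Ext(C,H^2_X)$ is $\kappa(\Sigma_c)$ for some $c$ with
$\delta(\Sigma_c)=0$.
\item If $C$ is connected, then $\Ext(C,H^2_X)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We identify abelian groups with constant sheaves on $X$. On these, $H^0(X,-)$
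is exact, and therefore $H^1(X,-)$ is left exact.

For a compact space $Z$, let $\pr:Z\times X\to X$ be the projection. Put
$\sC(Z)=\pr_*\sS$, and let $\sC^0(Z)$ be the image of $\pr_*\sR$ in it. By
proper base change, $R^k\pr_*\Z=H^k(Z)$. The sheaves $\sR$ and $\pr_*\sR$ are
fine. It follows that $R^k\pr_*\sS=H^{k+1}(Z)$ and
$H^k(X,\sC^0(Z))=H^{k+1}(X,H^0(Z))$ for $k\ge1$, and that
\begin{equation}\label{eq-split}
 0\longrightarrow\sC^0(Z)\longrightarrow\sC(Z)\longrightarrow H^1(Z)
 \longrightarrow0
\end{equation}
is exact. This sequence splits, because the map from continuous functions
$Z\to\T$ onto $H^1(Z)$ has divisible kernel.

The restriction map $H^2(Z\times X)\to H^0(X,H^2(Z))$ is surjective, since a
locally constant function can be lifted on each of its level sets. So the Leray
spectral sequence for $\sS$ shows that $H^k(X,\sC(Z))$ embeds in $H^{k+1}_X(Z)$
for $k=1,2$. For $k=1$, the quotient is $H^0(X,H^2(Z))$. For $k=2$, it is an
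extension of a subgroup of $H^0(X,H^3(Z))$ by a subgroup of $H^1(X,H^2(Z))$.
All of this is natural in $Z$. By Lemma~\ref{lem-cohom}(a) and left exactness,
we conclude that
\begin{equation}\label{eq-bottom}
 w\in H^{k+1}_X(C)\ \text{ and }\ dw\in H^k(X,\sC(C^2))
 \quad\Longrightarrow\quad w\in H^k(X,\sC(C)).
\end{equation}

Let $\sQ=\sC(C)/G$, and let $\sQ^0=(\pr_*\sR)/E$ be the image of $\pr_*\sR$ in
$\sQ$. The differential $d$ maps the exact sequence
\[
 0\longrightarrow\sQ^0\longrightarrow\sQ\longrightarrow H^1(C)/F\longrightarrow0
\]
to the sequence \eqref{eq-split} for $Z=C^2$. We claim that
\begin{equation}\label{eq-inj}
 d:H^k(X,\sQ)\to H^k(X,\sC(C^2))\quad\text{is injective for }k=1,2.
\end{equation}
Suppose that $du=0$. By Lemma~\ref{lem-cohom}(b), $u$ vanishes in
$H^k(X,H^1(C)/F)$. So it comes from some
$u_0\in H^k(X,\sQ^0)=H^{k+1}(X,E)$. Since \eqref{eq-split} splits, $du_0=0$ in
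$H^{k+1}(X,H^0(C^2))$. Lemma~\ref{lem-cohom}(c) now gives $u_0=0$, proving the
claim.

(a) A primitive class lies in $H^k(X,\sC(C))$ by \eqref{eq-bottom}. Its image
in $H^k(X,\sQ)$ vanishes by \eqref{eq-inj}, so it comes from $H^k(X,G)$.

(b) Represent a class $u\in H^1(X,\sQ)$ by functions
$b_{ij}:C\times U_{ij}\to\T$ with $b_{ii}=1$. Then
$b_{ij}b_{jk}=\tau(c_{ijk})b_{ik}$, where $c$ represents the image of $u$ in
$H^2(X,G)$. Letting $(g,(i,x,j))$ act by $\tau(g)b_{ij}(\tau,x)$ makes the
trivial bundle into a tautological bundle $P$ for $\Sigma_c$. The class
$\lambda_P$ has transition functions $db_{ij}$, so
\begin{equation}\label{eq-kappa}
 \kappa(\Sigma_c)=[du].
\end{equation}
If $\delta(\Sigma_c)=0$, then $[c]$ vanishes in $H^2(X,\sC(C))$, and so it comes
from some such $u$. If also $\kappa(\Sigma_c)=0$, then $du=dw$ for some
$w\in H^2_X(C)$. By \eqref{eq-bottom}, $w\in H^1(X,\sC(C))$. By \eqref{eq-inj},
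$u$ is the image of $w$. Hence $[c]=0$.

(c) We have seen that $H^2_X(Z)$ has a natural filtration with successive
quotients
\[
 H^2(X,H^0(Z)),\qquad H^1(X,H^1(Z)),\qquad H^0(X,H^2(Z)).
\]
The group $\Ext(C,-)$ vanishes on the third functor, by
Lemma~\ref{lem-cohom}(a) and exactness. It also vanishes on the second. Indeed,
by Lemma~\ref{lem-cohom}(a),(b) and left exactness, the symmetric cocycles in
$H^1(X,H^1(C^2))$ form the group $H^1(X,H^1(C)/F)$, and $H^1(X,H^1(C))$ maps
onto this group because $F$ is a summand.

So every element of $\Ext(C,H^2_X)$ is represented by a symmetric cocycle
$\lambda\in H^2(X,H^0(C^2))$. By the two splittings in
Lemma~\ref{lem-cohom}(c), $\lambda=du_0$ for some
$u_0\in H^2(X,E)=H^1(X,\sQ^0)$. Apply \eqref{eq-kappa} to the image of $u_0$ in
$H^1(X,\sQ)$.

(d) If $C$ is connected, then $d:H^0(C)\to H^0(C^2)$ is the identity of $\Z$.
So the representative $\lambda$ just found is a coboundary.
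\end{proof}

\section{The Range and the Kernel}\label{sec-range}

To deal with small subgroups, we must realize infinitely many classes on a
single locally compact unit space. Open covers are inadequate for this, so we
use a one-dimensional space instead.

\begin{lemma}\label{lem-torus}
Let $L$ be a countable free abelian group. Every element of $\Hom(L,H^3_X)$ is
the class of an $\widehat L$-twist.
\end{lemma}

\begin{proof}
Every Peano continuum is the image of the Menger curve under a continuous open
map \cite{Wil72}. Apply this to the Hilbert cube, embed $X$ in the cube as a
locally closed subset, and let $Y$ be the preimage of $X$. Then $q:Y\to X$ is
an open surjection, and $Y$ is locally compact of dimension at most one. Thus
$H^3(Y)=0$.

Let $c$ be a normalized $\T$-valued $2$-cocycle on a cover $\{U_i\}$ of $X$.
Since $q^*[c]=0$, Proposition~\ref{prop-weight}(c) for $\Sigma_c$ provides
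$\T$-bundles $P_i$ over $q^{-1}(U_i)$ and isomorphisms $u_{ij}$ with
$u_{ij}u_{jk}=c_{ijk}u_{ik}$. For $q(y)=q(y')\in U_i$, define an arrow from
$y'$ to $y$ to be a $\T$-map $P_{i,y'}\to P_{i,y}$. Conjugation by the $u_{ij}$
identifies these arrows for different $i$. The identifications are consistent,
because $c_{ijk}(q(y))=c_{ijk}(q(y'))$. We obtain a $\T$-twist with unit space
$Y$. It acts on the $P_i$ with weight $1\in\widehat\T$, so by
Proposition~\ref{prop-weight}(b) its class restricts to $[c]$ on
$\{1\}\times X$.

Given $\gamma\in\Hom(L,H^3_X)=\Hom(L,H^3(X))$, construct such a twist for the
value of $\gamma$ at each element of a basis of $L$. Their fibre product over
$R(q)$ is proper over $R(q)$, so it is locally compact. It is an
$\widehat L$-twist, and its class is $\gamma$ by \eqref{eq-natural}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-uct}]
Write $G=\R^n\times G'$, where $G'$ has a compact open subgroup. We first
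remove the factor $\R^n$. Given an $\R^n$-twist, choose a continuous cut-off
function $b\ge0$ with $\int b(a\sigma)\,da=1$ and with support proper over
$R(q)$. Then $t(\sigma)=-\int a\,b(a\sigma)\,da$ satisfies
$t(a\sigma)=a+t(\sigma)$. Its defect $t(\sigma)+t(\sigma')-t(\sigma\sigma')$ is
a $2$-cocycle on $R(q)$. This is a coboundary, by the averaging that defined
$J$ in Lemma~\ref{lem-straight}. So $t$ can be corrected to a morphism to
$X\times\R^n$, and $\Tw(X,\R^n)=0$. Every $G$-twist $\Sigma$ maps to
$(\Sigma/G')*(\Sigma/\R^n)$, and hence $\Tw(X,G)\cong\Tw(X,G')$. By
Lemma~\ref{lem-app} and \eqref{eq-natural}, we may assume that $G=G'$.

Let $K\subseteq G$ be a compact open subgroup. Then $C=K^\perp$ is a compact
open subgroup of $B$, dual to the discrete group $G/K$. Choose a countable free
abelian group $L_0$ and a homomorphism $L_0\to B$ that is onto modulo $C$. We
obtain an exact sequence
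\[
 0\longrightarrow L_1\longrightarrow\widetilde B=L_0\times C
 \overset{\pi}{\longrightarrow}B\longrightarrow0.
\]
The kernel $L_1$ is discrete and embeds in $L_0$, so it is free. Since $C$ is
open in $B$, the map $\pi$ has a continuous section $\vartheta$. Dually, $G$ is
a closed subgroup of $\widetilde G=\widehat{L}_0\times G/K$ with quotient
$\widehat{L}_1$. Fix bases of $L_0$ and $L_1$.

\emph{Surjectivity of $\delta$.} Let $\gamma\in\Hom(B,H^3_X)$. By
Lemma~\ref{lem-torus} and Proposition~\ref{prop-discrete}(a), the restrictions
of $\pi^*\gamma$ to $L_0$ and to $C$ are the classes of an
$\widehat L_0$-twist and a $G/K$-twist. By additivity, their product
$\widetilde\Sigma$ has class $\pi^*\gamma$. This class vanishes on
$\{f\}\times X$ for $f\in L_1$, so there is a bundle of weight $f$ over the
unit space $Y$ of $\widetilde\Sigma$. Let $Q$ be the fibre product of these
bundles as $f$ runs through the basis of $L_1$. By Lemma~\ref{lem-reduce},
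$\Sigma=\widetilde\Sigma\ltimes Q$ is a $G$-twist, and
$\pi^*\delta(\Sigma)=\pi^*\gamma$ by \eqref{eq-natural}. Pulling back along
$\vartheta$ gives $\delta(\Sigma)=\gamma$.

\emph{Surjectivity of $\kappa$.} Let $\lambda\in H^2_X(B^2)$ be a symmetric
cocycle. The cocycle identity gives $\lambda(a,0)=\lambda(0,0)$, so after
subtracting a coboundary we may assume that $\lambda(a,0)=0$. We have
$\Ext(L_0,H^2_X)=0$. So by Proposition~\ref{prop-discrete}(c) and additivity,
there is a $\widetilde G$-twist $\widetilde\Sigma$ with a tautological bundle
$\widetilde P$ such that $\lambda_{\widetilde P}=\pi^*\lambda$. For each
$f\in L_1$ it follows that
\begin{equation}\label{eq-shift}
 \widetilde P(a+f)\cong\widetilde P(a)\otimes\widetilde P(f)
\end{equation}
as bundles over $\widetilde B\times Y$.

Let $Q$ be the fibre product of the $\widetilde P(f)$ over the basis of $L_1$.
Put $\Sigma=\widetilde\Sigma\ltimes Q$, and let $P'$ be the pull-back of
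$\widetilde P$ to $\widetilde B\times Q$. For a basis element $f$, the bundle
$P'(f)$ has a canonical invariant section. By \eqref{eq-shift},
$P'(a+f)\cong P'(a)$ for every $f\in L_1$. Now $P=\vartheta^*P'$ is
tautological for $\Sigma$, and $\vartheta(a)+\vartheta(b)-\vartheta(a+b)$ is a
locally constant function with values in $L_1$. Therefore
$\lambda_P=\vartheta^*\pi^*\lambda=\lambda$.

\emph{Injectivity of $\kappa$.} Suppose that $\Sigma$ has a tautological bundle
$P$ with $\lambda_P=0$. Then
\begin{equation}\label{eq-add}
 P(a)\otimes P(b)\cong P(a+b),
\end{equation}
and in particular $P(0)$ is trivial. By \eqref{eq-natural}, both invariants of
$\Sigma/K$ vanish. By Lemma~\ref{lem-discrete} and
Proposition~\ref{prop-discrete}(b), after replacing $\Sigma$ by a blow-up we
have a morphism $\Sigma\to X\times G/K$ over the quotient map. It makes
$Q'=Y\times G/K$ a $\Sigma$-equivariant principal $G/K$-bundle.

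The $\T$-bundle over $C\times Y$ associated to $Q'$ has the same weight as
$P|_C$, and it also satisfies \eqref{eq-add}. So the two differ by a primitive
class in $H^2_X(C)$. By Proposition~\ref{prop-discrete}(a) with $k=1$, this
class is associated to a principal $G/K$-bundle over $X$. After twisting $Q'$
by that bundle, we may assume that the $\T$-bundle associated to $Q'$ is
$P|_C$.

Let $\widetilde Q$ be the fibre product over $Y$ of $Q'$ and the bundles
$P(\pi(l))$, where $l$ runs through the basis of $L_0$. It is a
$\Sigma$-equivariant principal $\widetilde G$-bundle, on which $G$ acts through
its embedding in $\widetilde G$. By \eqref{eq-add}, the $\T$-bundle associated
to $\widetilde Q$ by a character $f\in\widetilde B$ is isomorphic to
$P(\pi(f))$. For $f\in L_1$ this is trivial. Trivializations for the basis of
$L_1$ assemble to a continuous map $\psi:\widetilde Q\to\widehat L_1$ that is
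$\Sigma$-invariant and $\widetilde G$-equivariant. Since
$\widetilde G\to\widehat L_1$ is an open surjection with kernel $G$, the set
$\psi^{-1}(1)$ is a $\Sigma$-equivariant principal $G$-bundle over $Y$. Hence
$[\Sigma]=0$ by the last assertion of Lemma~\ref{lem-reduce}.
\end{proof}

In the most common cases, the groups in Theorem~\ref{thm-uct} take a more
familiar form. For a discrete abelian group $M$, let $\Map(-,M)$ be the functor
of locally constant $M$-valued functions.

\begin{cor}\label{cor-cases}\leavevmode
\begin{enumerate}
\item If $G$ is compact, there is an exact sequence, with the ordinary $\Hom$
and $\Ext$ of abelian groups,
\[
 0\to\Ext(\hG,H^2(X))\to\Tw(X,G)\to\Hom(\hG,H^3(X))\to0.
\]
\item If $X$ is compact and $\Pi$ is the group of components of $\hG$, then
$\ker\delta$ is isomorphic to $\Ext(\Pi,\Map(-,H^2(X)))$, the group of locally
constant symmetric $2$-cocycles on $\Pi$ with values in $H^2(X)$, modulo
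coboundaries.
\item The map $\delta$ is injective for every $X$ if and only if it is injective
for $X=S^2$, if and only if $G\cong\R^n\times\T^a\times F$ with
$0\le a\le\aleph_0$ and $F$ discrete and torsion free.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Lemma~\ref{lem-app}.

(b) Put $M=H^2(X)$. The identity component $B_0$ of $B$ is the product of a
vector group and a compact connected group. So $\Ext(B_0,H^2_X)=0$ by
Proposition~\ref{prop-discrete}(d) and Lemma~\ref{lem-app}. The open map
$B\to\Pi$ has a continuous section by the zero-dimensional selection theorem
\cite{Mic56}. By Lemma~\ref{lem-app}, $\Ext(\Pi,H^2_X)\to\Ext(B,H^2_X)$ is
surjective.

Since $X$ is compact, restriction to slices gives a natural map
$H^2_X(Z)\to\Map(Z,M)$. By continuity of cohomology, it is bijective for totally
disconnected $Z$. Also $\Map(B^r,M)=\Map(\Pi^r,M)$. Hence the composite
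\[
 \Ext(\Pi,H^2_X)\to\Ext(B,H^2_X)\to\Ext(B,\Map(-,M))=\Ext(\Pi,\Map(-,M))
\]
is bijective. As the first map is onto, both maps are bijective.

(c) If $G$ has the stated form, then $B$ is the product of a connected group
and a free discrete group, so $\Ext(B,H^2_X)=0$. Conversely, suppose that
$\delta$ is injective for $S^2$. Then $\Ext(\Pi,\Map(-,\Z))=0$ by (b). Since
$\Pi$ is zero-dimensional, each character of $\Pi$ has the form $e\circ f$ with
$f$ real and continuous. The symmetric cocycle $df$ is integer valued, so we
can subtract an integer-valued function from $f$ to make it a homomorphism.
Thus every character vanishes on every compact subgroup, and $\Pi$ is discrete.
A countable abelian group with $\Ext(\Pi,\Z)=0$ is free \cite{Ste51}. Hence
$B\cong B_0\times\Pi$, and $G$ has the stated form.
\end{proof}

\section{Three Examples}\label{sec-examples}

Let $\sG$ be the sheaf of germs of continuous $G$-valued functions on $X$. Our
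first example shows exactly when the map $m_*$ of \cite{IKSW19} produces all
Dixmier--Douady classes.

\begin{prop}
The image of $m_*:H^2(X,\sG)\to H^3(\hG\times X)$ equals $\delta(\Tw(X,G))$ for
every $X$ if and only if $G$ is a Lie group.
\end{prop}

\begin{proof}
An abelian Lie group is the product of $\R^n$, $\T^m$ and a discrete group. For
each factor, $m_*$ maps onto the primitive classes, by Lemma~\ref{lem-app} and
Proposition~\ref{prop-discrete}(a). Additivity gives the same for the product.

If $G$ is not a Lie group, then $\hG$ has a discrete quotient $D$ that is not
finitely generated. Write $D$ as an increasing union of finitely generated
subgroups $D_n$, and choose nonzero homomorphisms $\chi_n:D\to\Q/\Z$ that
vanish on $D_n$. Let $X_0$ be the suspension of the mapping cone of the map
$\widehat\Q\to\T$ dual to $\Z\subseteq\Q$, where $\Q$ is discrete. Then $X_0$
is compact and $H^3(X_0)=\Q/\Z$.

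Let $X$ be the one-point compactification of a disjoint union of countably many
copies of $X_0$. Then $(\chi_n)$ is a homomorphism
$D\to\bigoplus_n\Q/\Z\subseteq H^3(X)$. It defines a primitive class on
$\hG\times X$, which is the class of a twist by Theorem~\ref{thm-uct}. This
class is nonzero on $\hG\times U$ for every neighbourhood $U$ of $\infty$. By
contrast, $m_*[c]$ vanishes on $\hG\times U_i$ for each member $U_i$ of the
cover on which $c$ is defined.
\end{proof}

The same failure occurs when $q$ is a local homeomorphism. So the conclusion of
\cite[Theorem~6.3]{IKSW19} does not extend to all extensions of the equivalence
relations considered there.

\begin{example}
Let $G=\T^{\aleph_0}$, and let $N$ be the one-point compactification of a
disjoint union of spheres $S^2_n$. For each $n$, take the $\T$-bundle over $N$
that is the Hopf bundle on $S^2_n$ and is trivial elsewhere. Let $Q$ be the
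fibre product of these bundles. Put $X=S^1\times N$, cover $S^1$ by two open
arcs $I_1$ and $I_2$ that meet in two components, and let
$Y=(I_1\sqcup I_2)\times N$. Define a $G$-twist $\Sigma$ by letting the arrows
from $I_2\times N$ to $I_1\times N$ form the bundle $Q$ over one component of
the overlap, and the trivial bundle over the other.

Suppose that $\delta(\Sigma)=m_*[c]$. There is a clopen neighbourhood $N'$ of
$\infty$ such that the cover for $c$ has a refinement over $S^1\times N'$ by
sets $(\text{arc})\times N'$, no three of which meet. So $\delta(\Sigma)$
vanishes on $\hG\times S^1\times N'$. Take $n$ with $S^2_n\subseteq N'$. By
Proposition~\ref{prop-weight}(c), there is a bundle over $S^1\times S^2_n$ whose
weight is the $n$th coordinate character. It consists of $\T$-bundles over
$I_1\times S^2_n$ and $I_2\times S^2_n$ whose Chern numbers agree on one
component of the overlap and differ by one on the other. This is impossible.
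\end{example}

By Proposition~\ref{prop-weight}(d), the class of any $\A$-twist is primitive
for the addition $\hA*\hA\to\hA$. It is natural to hope that every primitive
class occurs, as in Theorem~\ref{thm-uct}. This is false even for locally
constant bundles.

\begin{example}
Let $X=S^1$, and let $\A$ be the bundle with fibre $\Z^2$ whose monodromy
$\phi$ interchanges the coordinates. Then $\hA$ is the mapping torus of the flip
of $\T^2$. Let $x,y$ be the standard basis of $H^1(\T^2)$. Since
$\phi^*(xy)=-xy$, the Wang sequence gives $H^3(\hA)=\Z/2$, generated by the
image $\gamma$ of $xy$. In $H^2(\T^2\times\T^2)$ we have
\[
 d(xy)=x_1y_1+x_2y_2-(x_1+x_2)(y_1+y_2)=y_1x_2-x_1y_2=(\phi^*-1)(x_1y_2).
\]
By naturality of the Wang sequence, $d\gamma=0$ in $H^3(\hA*\hA)$. So $\gamma$
is primitive.

However, every $\A$-twist has class zero. The argument of
Lemma~\ref{lem-discrete} applies if we give $\A$ a metric in which distinct
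points of a fibre are at distance at least one. It yields a cover $\{U_i\}$ of
$S^1$ and a cocycle $c$ of continuous sections of $\A$. These give a
quasi-section with $W_i=p^{-1}(U_i)$ and $\nu=\overline{\tau(c)}$. We can refine
$\{U_i\}$ so that no three of its members meet. Then $[\nu]=0$, and
Theorem~\ref{thm-formula}(c) applies.
\end{example}

\appendix

\section{Symmetric Cocycles}\label{sec-app}

For each abelian group $M$ there is a natural exact sequence
\begin{equation}\label{eq-breen}
 \Z[M^3]\oplus\Z[M^2]\longrightarrow\Z[M^2]\longrightarrow\Z[M]
 \longrightarrow M\longrightarrow0,
\end{equation}
whose first two maps are given by the formulas following \eqref{eq-complex}. It
can be prolonged to the left, exactly and naturally in $M$, by a finite direct
sum of groups $\Z[M^r]$. See \cite[\S2.1.5]{BBM82} and
\cite[Lecture~IV]{Sch26}. By naturality, the new differential is an integer
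combination of maps given by integer matrices. It therefore prolongs
\eqref{eq-complex} by a finite direct sum of groups $\HH(B^r)$.

\begin{lemma}\label{lem-app}
Let $\HH$ be a contravariant functor from spaces to abelian groups.
\begin{enumerate}
\item Restriction to the factors gives
$\Hom(B\times B',\HH)\cong\Hom(B,\HH)\oplus\Hom(B',\HH)$, and similarly for
$\Ext$.
\item If $0\to B'\to B\to B''\to0$ is exact and $B\to B''$ has a continuous
section, then $\Ext(B'',\HH)\to\Ext(B,\HH)\to\Ext(B',\HH)$ is exact.
\item If $0\to\HH'\to\HH\to\HH''\to0$ is exact, then so is
$\Ext(B,\HH')\to\Ext(B,\HH)\to\Ext(B,\HH'')$.
\item If $B$ is discrete, then $\Hom(B,H^k_X)=\Hom(B,H^k(X))$ and
$\Ext(B,H^k_X)=\Ext(B,H^k(X))$. If $B=\R^n$, then both groups vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\underline B(Z)$ be the group of continuous maps $Z\to B$. By the Yoneda
lemma, the functor $\Z[\underline B^r]$ is projective in the abelian category of
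functors, and its morphisms to $\HH$ form the group $\HH(B^r)$. So
\eqref{eq-breen}, applied to $M=\underline B(Z)$, is the beginning of a
projective resolution of $\underline B$. Hence $\Hom(B,\HH)$ and $\Ext(B,\HH)$
are the groups $\Hom$ and $\Ext^1$ from $\underline B$ to $\HH$ in this
category. This gives (a). It also gives (b), because the section makes
$0\to\underline B'\to\underline B\to\underline B''\to0$ exact.

Part (c) is part of the long exact sequence of the complexes
\eqref{eq-complex}; it only requires the functors to be defined on powers of
$B$. For discrete $B$, the group $H^k_X(B^r)$ consists of all functions
$B^r\to H^k(X)$, so \eqref{eq-breen} gives the first assertion of (d). For
$B=\R^n$, homotopy invariance identifies the first differential in
\eqref{eq-complex} with the identity of $H^k(X)$.
\end{proof}

\end{document}
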